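\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fu{\mathfrak{u}}
\newcommand\odd{\mathrm{odd}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

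\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[defin]{Remark}

\begin{document}

\title{The Pappas--Rapoport models in the (AR) case\\ are flat and Cohen--Macaulay at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Shimura variety of P.E.L. type classifies abelian varieties with additional structure, and one gets an integral model by posing the same moduli problem over a $p$-adic ring. At a ramified prime this model can fail to be flat \cite{Pa}. Pappas and Rapoport \cite{PR} proposed to add a flag in the Hodge filtration to the data. For a unitary group attached to a CM extension $F/F_0$ which is itself ramified above $p$, the (AR) case, the resulting model was studied by Kr\"amer \cite{Kr} in signature $(1,n-1)$ and by Bijakowski and Hernandez \cite{BH} in general. The main theorem of \cite{BH} assumes $p\neq2$. In this article we treat the remaining prime. We prove that the model, with no condition added to its definition, is flat and Cohen--Macaulay for every CM field, every signature and every $p$, and we compute the dimensions of all its strata.

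We first take $F$ imaginary quadratic and ramified at $p$, with uniformizer $\pi$. Let $1\le a\le b$ and $n=a+b$. Let $Y$ be the model of signature $(a,b)$ (Definition \ref{def:Y}) and $X$ its special fiber. A point of $X$ has a Hodge filtration $\omega\subset\cE=H^1_{dR}$ and a subspace $\omega_1\subset\omega\cap\cE[\pi]$ of dimension $a$, and $\cE[\pi]$ carries a perfect symmetric pairing $\{\,,\}$. For $0\le h\le\ell\le a$, the stratum $X_{h,\ell}$ is the locus where $\dim\pi\omega=h$ and the radical of $\omega_1$ has dimension $\ell$. For $p\ne2$, \cite[Theorem 1.1]{BH} shows that $X_{h,\ell}$ is non-empty and smooth of dimension $ab-\binom{\ell-h+1}2$, and that its closure is the union of the $X_{h',\ell'}$ with $h'\le h\le\ell\le\ell'$. It also shows that the smooth locus is $\bigcup_hX_{h,h}$, that $Y$ is flat and normal, and that $X$ is Cohen--Macaulay.

For $p=2$, call a point \emph{even} if $\{\,,\}$ is alternating, and \emph{odd} otherwise. This splits $X$ into a closed part $X^\ev$ and an open part $X^\odd$. If $n$ is odd, then $X=X^\odd$.

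\begin{theor}\label{thm:A}
Assume $p=2$, and let $0\le h\le\ell\le a$.
\begin{enumerate}
\item The model $Y$ is flat and Cohen--Macaulay, and $X$ is Cohen--Macaulay of pure dimension $ab$.
\item The stratum $X^\odd_{h,\ell}$ is non-empty of pure dimension $ab-\binom{\ell-h+1}2$. Its closure in $X^\odd$ is
\[\coprod_{0\le h'\le h\le\ell\le\ell'\le a}X^\odd_{h',\ell'}.\]
\item If $n$ is even, $X^\ev_{h,\ell}$ is non-empty exactly when $\ell\equiv a\pmod2$, and then it has pure dimension $ab-\binom{\ell-h}2$. The closure relations in $X^\ev$ are those of Proposition \ref{prop:even}.
\item At a closed point of $X_{h,\ell}$, the tangent space of $X$ has dimension $ab+h+\binom{\ell-h+1}2$. The smooth locus is $X_{0,0}$. At every other point of $X$, the scheme $X$ is not reduced and $Y$ is not normal.
\end{enumerate}
\end{theor}

So for odd $n$ the dimension formula and the closure relations of \cite{BH} persist at $p=2$. For even $n$ both are false for the strata $X_{h,\ell}$, because $X^\ev_{a-1,a}$ has dimension $ab$. Normality, and the smoothness of the open subschemes $X_{h,h}$ with $h>0$, fail for all $n$. We do not determine which even points are limits of odd points.

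Now let $F/F_0$ be any CM extension, with signatures $(a_\sigma,b_\sigma)$ indexed by the embeddings $\sigma$ of $F_0$. For each $\sigma$, a point of $X$ has invariants $h_\sigma,\ell_\sigma$ as above. It also has two \emph{types} $\nu_\sigma,\nu'_\sigma\ge0$, which generalize the parity and may be large when the ramification is deep (see Section \ref{sec:CM}). Put
\begin{equation}\label{eq:kappa}
\kappa(h,\ell,\nu,\nu')=\begin{cases}\binom{\ell-h+1}2&\text{if }\nu=\nu'=0,\\[3pt]
\binom{\ell-h}2+|\nu-\nu'|\left(\frac n2-h\right)&\text{otherwise.}\end{cases}
\end{equation}

\begin{theor}\label{thm:B}
Let the CM field $F$, the signature and the prime $p$ be arbitrary.
\begin{enumerate}
\item The model $Y$ is flat and Cohen--Macaulay, of relative dimension $\sum_\sigma a_\sigma b_\sigma$.
\item The locus in $X$ with given invariants $(h_\sigma,\ell_\sigma,\nu_\sigma,\nu'_\sigma)_\sigma$ is empty or of pure dimension
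\[\sum_\sigma\big(a_\sigma b_\sigma-\kappa(h_\sigma,\ell_\sigma,\nu_\sigma,\nu'_\sigma)\big).\]
\item The locus where all types vanish is open, and equals $X$ if $n$ or $p$ is odd. In this locus, the closure of the stratum $(h_\sigma,\ell_\sigma)_\sigma$ is the union of the strata with $h'_\sigma\le h_\sigma\le\ell_\sigma\le\ell'_\sigma$ for all $\sigma$.
\end{enumerate}
\end{theor}

For odd $p$ this is essentially contained in \cite[\S5]{BH}. The proof there compares $Y$ with the scheme of flags in a fixed polarized module. That comparison is not available at $p=2$. The module $H^1_{dR}$ need not be locally constant, and for an even module the scheme of flags is not flat: its special fiber has dimension $ab+a$ when $F_0=\QQ$.

We use two separate arguments instead. First, by letting the pairing vary, we present the local rings of $Y$ as quotients of flat Cohen--Macaulay rings by a known number of equations. Second, we compute the dimension of $X$ through a purely topological substitute for the local model diagram (Theorem \ref{thm:comparison}). Here Frobenius intervenes: a Dieudonn\'e lattice $M$ and its image $VM$ have the same type, and this removes the excess dimension. It follows that the equations form a regular sequence.

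Partial results at $p=2$ are in \cite[\S6]{BH}: the smooth locus in the odd case, the parity condition on $\ell$, and the tangent spaces along the top even strata. Proposition 6.6 and Remark 6.7 there (in the arXiv version of February 2023) go on to assert smoothness along these strata. This holds for the scheme of flags but not for $X$; see Remark \ref{rem:ST}. Later work on these models and their variants, such as \cite{BZZ} and \cite{Luo}, assumes that $p$ is odd, as does \cite{Za}. At $p=2$, Kirch \cite{Kir} met the variation of the Dieudonn\'e lattice for $GU(1,1)$ and added a straightening condition to the moduli problem. Yang \cite{Ya} constructed flat local models for special parahorics in signature $(n-1,1)$ with $n$ odd. These works, like the general theory of parahoric local models \cite{FHLR}, obtain flat models by changing the moduli problem or by taking a closure.

Theorem \ref{thm:comparison} is modeled on the maps to truncated shtukas of \cite{XZ,SYZ}, which concern parahoric level. Its proof uses Oort's central leaves \cite{Oo}, treated by the method of Caraiani--Scholze \cite{CS} and Kim \cite{Kim}, and their relation with automorphisms of truncations (compare \cite{GV} and \cite[\S4]{GHKR}).

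\section{The case of an imaginary quadratic field}

Throughout, $k=\overline{\mathbb F}_p$, $W=W(k)$, and $\varphi$ is the Frobenius. Sections \ref{ss:lattices} and \ref{ss:def} are written in the generality needed for Section \ref{sec:CM}.

\subsection{The moduli problem}\label{ss:moduli}

Let $F$ be imaginary quadratic and ramified at $p$. We work over $O=O_F\otimes W$; this unramified base change does not affect the properties we consider. Let $\pi_1,\pi_2\in O$ be the images of $\pi,\bar\pi$, and put $\delta=\pi_1-\pi_2$. The letter $\pi$ will denote the operator on $O_F$-modules.

\begin{defin}\label{def:flag}
A \emph{polarized module} over a $W$-algebra $R$ is a locally free $O_F\otimes R$-module $\cE$ of rank $n$, with a perfect alternating $R$-bilinear pairing such that $\langle cx,y\rangle=\langle x,\bar cy\rangle$ for $c\in O_F$. If $R$ is an $O$-algebra, a \emph{flag} in $\cE$ is a pair $\cF_1\subset\cF$ of local direct summands of ranks $a$ and $n$, with $\cF$ Lagrangian and
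\[(\pi-\pi_1)\cF_1=0,\qquad(\pi-\pi_2)\cF\subset\cF_1.\]
\end{defin}

\begin{defin}\label{def:Y}
Fix $N\ge3$ prime to $p$. The $O$-scheme $Y$ classifies the tuples $(A,\lambda,\iota,\eta,\omega_1)$, where $A$ is an abelian scheme of dimension $n$, $\lambda$ is a polarization of degree prime to $p$, $\iota$ is an action of $O_F$ on which the Rosati involution is complex conjugation, $\eta$ is a basis of $A[N]$, and $\omega_1\subset\omega_A$ is a flag in $H^1_{dR}(A)$.
\end{defin}

As in \cite{BH}, the degree of $\lambda$ is not fixed, so $Y$ is a disjoint union of schemes of finite type. Other conventions away from $p$ only affect the non-emptiness statements. The generic fiber is smooth.

The pairing on $H^1_{dR}(A)$ is alternating even when $p=2$, and so is the pairing on the value of the crystal at a divided power thickening. Indeed, a symmetric homomorphism from an abelian scheme to its dual comes locally from a line bundle \cite[\S1]{DP}, and the associated pairing is the first Chern class of this bundle in $H^2=\bigwedge^2H^1$.

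Over $k$, the symmetric pairing on $\cE[\pi]=\pi\cE$ is $\{\pi x,\pi y\}=\langle\pi x,y\rangle$. For a flag we put $h=\dim\pi\cF$, and we let $\ell$ be the dimension of the radical of $\cF_1$. This radical is the space $\omega_1\cap\omega_2$ of \cite{BH}. It contains $\pi\cF$, whose orthogonal is $\cF[\pi]$.

Let $Z,T$ be symmetric $a\times a$ matrices of indeterminates. We use the following result in all characteristics. The ring is a chart in the special fiber of a Siegel local model, so the result is also covered by \cite{Go} and \cite{FHLR}.

\begin{theor}[Chai--Norman \cite{CN}]
The ring $k[Z,T]/(ZT)$ is reduced and Cohen--Macaulay.
\end{theor}

Put $\cC=\Spec O[Z,T]/(ZT-\delta I_a)$, and let $\cC_{h,\ell}\subset\cC_k$ be the locus where $\rk Z=h$ and $\rk T=a-\ell$. For fixed $Z$ the matrix $T$ runs through a space of all symmetric matrices of size $a-h$, and similarly with the roles exchanged. Hence
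\begin{equation}\label{eq:closure}
\overline{\cC_{h,\ell}}=\coprod_{h'\le h\le\ell\le\ell'}\cC_{h',\ell'}.
\end{equation}
Each $\cC_{h,h}$ is open and irreducible of dimension $\binom{a+1}2$, which is the dimension of the generic fiber. It contains a pair of diagonal matrices which lifts to $O$. So the reduced scheme $\cC_k$ lies in the closure of the generic fiber, and $\cC$ is flat and Cohen--Macaulay.

Let $\cP$ be the $O$-scheme of pairings that make $(O_F\otimes R)^n$ a polarized module. It is open in an affine space of dimension $n^2$, with coordinates $\langle e_i,e_j\rangle$ for $i<j$ and $\langle\pi e_i,e_j\rangle$ for $i\le j$. Let $\cN\to\cP$ be the scheme of flags. The next proposition adapts the chart of \cite[\S2.5]{BH} to a variable pairing.

\begin{prop}\label{prop:chart}
Every $k$-point of $\cN$ has a neighborhood with a smooth morphism to $\cC$ which respects $h$ and $\ell$. The scheme $\cN$ is flat and Cohen--Macaulay, of relative dimension $n^2+ab$.
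\end{prop}

\begin{proof}
The choice of $\cF_1$ is a point of $\Gr=\Gr(a,\ker(\pi-\pi_1))$. Over $\cP\times\Gr$, the module $\cQ=(\pi-\pi_2)^{-1}\cF_1$ contains the Lagrangian $\cE_2=\ker(\pi-\pi_2)$. So $\cQ/\cQ^\perp$ is symplectic of rank $2a$. To give $\cF$ is to give a Lagrangian of $\cQ/\cQ^\perp$ containing the image of $\cF_1$.

Choose a basis $f_i$ of $\cF_1$ locally on $\Gr$. Choose locally a Lagrangian of $\cQ/\cQ^\perp$ which is transverse to $\cE_2/\cQ^\perp$ and, at the given point, to $\cF/\cQ^\perp$. It has a basis represented by elements $u_i\in\cQ$ with $(\pi-\pi_2)u_i=f_i$. Let $u_i^*$ be the dual basis of $\cE_2/\cQ^\perp$. In $\cQ/\cQ^\perp$ we have
\[f_i=\delta u_i+(\pi-\pi_1)u_i=\delta u_i+\sum_jT_{ij}u_j^*,\qquad T_{ij}=\langle\pi u_i,u_j\rangle.\]
The matrix $T$ is symmetric because $\langle u_i,u_j\rangle=0$. A Lagrangian transverse to the span of the $u_i$ is spanned by vectors $u_j^*+\sum_iZ_{ij}u_i$ with $Z$ symmetric. It contains the $f_i$ exactly when $ZT=\delta I_a$.

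So $\cN$ is locally the pullback of $\cC$ by the map $T$ from $\cP\times\Gr$ to symmetric matrices. Over $k$ we have $T_{ij}=\{f_i,f_j\}$, whence $\ell=a-\rk T$, and $h=\rk Z$. For fixed $\cF_1$, the matrix $(\{f_i,f_j\})$ is a surjective linear function of the coordinates of $\cP$. Therefore $T$ is smooth along the special fiber. The generic fiber of $\cN$ is that of $\cP\times\Gr$.
\end{proof}

\subsection{Hermitian lattices}\label{ss:lattices}

Dimensions and closures do not change under perfection. By a \emph{variety} we mean the perfection of a $k$-scheme locally of finite type. Witt coordinates turn $W$-modules of finite length into varieties. If $\Gamma$ is a group variety and $S\to\Gamma/\Gamma'$ is an equivariant map, then $S$ is a product \'etale locally on the base, compatibly with its $\Gamma$-stable subvarieties. We refer to this as \emph{homogeneity}.

Let $L_0$ be a finite extension of $W[1/p]$ and $L/L_0$ a ramified quadratic extension. Let $\pi$ be a uniformizer of $L$ and $\pi_0=\pi\bar\pi$. A \emph{hermitian lattice} is a free $O_L$-module $\Lambda$ with a perfect hermitian form $H$. The formula
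\[\langle x,y\rangle=\Tr_{L/L_0}\frac{H(x,y)}{\pi-\bar\pi}\]
identifies such forms with the perfect alternating $O_{L_0}$-bilinear pairings for which $\bar c$ is adjoint to $c$. On $\Lambda/\pi_0\Lambda$ we have $\{\pi x,\pi y\}=H(x,y)\bmod\pi$.

The \emph{type} $\nu$ of $\Lambda$ is the least $\pi_0$-adic valuation of the elements $H(x,x)$. In any basis, the ideal $(\pi_0^\nu)$ is generated by $\Tr(O_L)$ and the diagonal entries of $H$. We have $\nu>0$ exactly when $\{\,,\}$ is alternating, which forces $p=2$ and an even rank. The following is a form of Jacobowitz's classification \cite{Ja}.

\begin{lemm}\label{lem:class}
Two hermitian lattices of the same rank and type are isometric.
\end{lemm}

\begin{proof}
The norm $L^\times\to L_0^\times$ is surjective, since $k$ is algebraically closed. So a lattice of rank $\ge2$ has a primitive isotropic vector. Hence $\Lambda$ is an orthogonal sum of at most one line and of planes with bases $e,f$ such that $H(f,f)=0$ and $H(e,f)=1$.

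In rank $\ge3$, take the plane for which $H(e,e)$ has the largest valuation. Adding to $e$ a suitable vector of another summand makes it isotropic. We can then split off a hyperbolic plane, and the complement has the same type. This reduces us to rank $\le2$. In rank $1$ there is a generator with $H(e,e)=1$. In rank $2$ the substitutions $e\mapsto e+cf$ and $(e,f)\mapsto(ue,\bar u^{-1}f)$ bring $H(e,e)$ to $\pi_0^\nu$.
\end{proof}

Let $\Lambda$ have rank $n=a+b$ and type $\nu$; we do not assume $a\le b$ here. Given a flag in $\Lambda/\pi_0\Lambda$, define $\Lambda'$ by requiring that $\pi\Lambda'$ be the preimage of $\cF$. The Lagrangian condition says that $(\Lambda',H)$ is a hermitian lattice. Let $\nu'$ be its type. Since $\pi\Lambda\subset\Lambda'\subset\pi^{-1}\Lambda$, we have $|\nu-\nu'|\le1$. Also $h\le\min(a,b)$, so that the number $\kappa$ of \eqref{eq:kappa} is non-negative.

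\begin{lemm}\label{lem:count}
The flags in $\Lambda/\pi_0\Lambda$ with given $(h,\ell,\nu')$ form a variety which is empty or of pure dimension
\[ab-\kappa(h,\ell,\nu,\nu')+\tfrac n2(\nu-\nu').\]
\end{lemm}

\begin{proof}
Assume that such a flag exists. Let $\Omega$ be the variety of pairs $\cF_1\subset\cF$ as in Definition \ref{def:flag}, with $\dim\pi\cF=h$ but without the Lagrangian condition. Put $\mu=((-1)^{(h)},0^{(n-2h)},1^{(h)})$. For each such pair, $\Lambda$ has a basis $e_i$ with
\[\Lambda'=\bigoplus_i\pi^{\mu_i}O_Le_i,\qquad\cF_1=\bigoplus_{i\le a}k\,\pi e_i.\]
So $\GL(\Lambda)$ acts transitively on $\Omega$. A point of $\Omega$ consists of subspaces $\pi\cF\subset\cF_1\subset\cF[\pi]$ of dimensions $h,a,n-h$ in a space of dimension $n$, and of $h^2$ further parameters. This gives $\dim\Omega=ab+h(n-h)$.

Let $\mathfrak h$ be the module of all integral hermitian forms on $\Lambda$ with $H(x,x)\in(\pi_0^\nu)$ for all $x$. By Lemma \ref{lem:class}, the perfect forms of type $\nu$ make up one open orbit in $\mathfrak h/\pi_0^3\mathfrak h$. Consider the pairs consisting of a form in this orbit and a point of $\Omega$ which is a flag with the given invariants. They form a variety fibered over two homogeneous spaces. By homogeneity, it suffices to fix the point of $\Omega$ and to subtract from $\dim\Omega$ the codimension of the admissible forms, provided this codimension is pure. In the basis $e_i$ there are three independent conditions, besides open ones.
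\begin{itemize}
\item $H_{ij}\in\pi^{-\mu_i-\mu_j}O_L$ for $i<j$. The codimension is $2\binom h2+h(n-2h)=h(n-h)-h$.
\item $H_{ii}\in\pi_0^{\nu'-\mu_i}O_{L_0}$. The codimension is $0$, $h$ or $n$, according as $\nu'-\nu$ is $-1$, $0$ or $1$.
\item The matrix $(H_{ij}\bmod\pi)_{h<i,j\le a}$ has corank $\ell-h$. Under the first two conditions this is an arbitrary symmetric matrix if $\nu=\nu'=0$, and an arbitrary alternating matrix otherwise. The codimension is pure, equal to $\binom{\ell-h+1}2$ or $\binom{\ell-h}2$ respectively.
\end{itemize}
The formula follows.
\end{proof}

\subsection{Deformations of $p$-divisible groups}\label{ss:def}

In this subsection $F$ is any CM field and $g=[F_0:\QQ]$. In the definition of a polarized module we now require $\langle cx,x\rangle=0$ for all $c\in O_{F_0}$. Let $\cA$ be the moduli scheme over $k$ of the tuples $(A,\lambda,\iota,\eta)$ with $\dim A=ng$. For $x\in\cA(k)$, the Dieudonn\'e module $M_x=H^1_{cris}(A_x/W)$ is a polarized module over $W$, and $\omega=VM_x/pM_x$.

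We write $f^*$ for the adjoint of a map $f$ between polarized modules. Over a $p$-adically complete ring without $p$-torsion, the binomial series gives, for $m\ge2$:
\begin{equation}\label{eq:hensel}
f^*f\equiv1\bmod p^{m+1}\quad\Longrightarrow\quad f(f^*f)^{-1/2}\text{ is an isometry congruent to }f\bmod p^m.
\end{equation}

Fix a polarized module $\Lambda$ over $W$. Let $U$ be its automorphism group, $U(m)$ the congruence subgroup of level $p^m$, and $U_m=U/U(m)$. By \eqref{eq:hensel}, $U_m$ is the image in $\GL_{O_F\otimes W}(\Lambda/p^m)$ of the stabilizer of the pairing modulo $p^{m+1}$. So it is a group variety.

Consider a family of polarized modules over the Witt vectors of a variety. By \eqref{eq:hensel}, the locus where the fiber is isometric to $\Lambda$ is locally the preimage of an orbit in the space of pairings modulo $p^{m+1}$. Hence it is locally closed. Over this locus, the reductions modulo $p^m$ of the isometries from $\Lambda$ form an \'etale $U_m$-torsor, obtained from the orbit map by pullback and pushout. For the family $(M_x)$ on the perfection of $\cA$, we denote the locus by $\cA^\Lambda$ and the torsor by $I_m$.

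Let $\mathcal V$ be the set of $O_F$-linear, $\varphi^{-1}$-linear maps $V:\Lambda\to\Lambda$ with $\langle Vx,Vy\rangle=p\,\varphi^{-1}\langle x,y\rangle$. Put $D=\mathcal V/U$ and $D_m=\mathcal V/U(m)$. The map $V\mapsto V\Lambda/p\Lambda$ identifies $D$ with the set of $O_F$-stable Lagrangians of $\Lambda/p\Lambda$ whose preimage, with the pairing divided by $p$, is isometric to $(\varphi^{-1})^*\Lambda$. By the previous paragraph, $D$ is a variety and $D_m\to D$ is a $U_m$-torsor. Since $V^{-1}U(m+1)V\subset U(m)$, there is a morphism
\[\rho:I_{m+1}\longrightarrow D_m,\qquad(x,\alpha)\longmapsto\alpha^{-1}V_x\alpha.\]
It is equivariant for $U_{m+1}$, which acts on $D_m$ by conjugation.

\begin{theor}\label{thm:comparison}
For $m\ge2$, the composite $I_{m+1}\to D$ is open, and stays open after any base change of varieties. Given $x\in\cA^\Lambda(k)$ and $m$ large enough, its fibers have dimension $\dim U_{m+1}$ at the points above $x$.
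\end{theor}

The proof takes three lemmas. An \emph{arc} is a point with values in $P=\bigcup_rk[[t^{1/p^r}]]$. A morphism \emph{lifts arcs} if, for every $k$-point $y$ of the source, every arc through the image of $y$ lifts to an arc through $y$. This property holds for \'etale torsors, and is stable under composition and base change. It implies openness: a constructible set which is not open contains the origin of an arc whose generic point lies outside it.

\begin{lemm}\label{lem:arcs}
The morphism $\rho$ lifts arcs.
\end{lemm}

\begin{proof}
Take a point $(x,\alpha)$, and identify $M_x$ with $\Lambda$ by an isometry lifting $\alpha$. Let $B_0:\Lambda\to\varphi^*\Lambda$ be the linearization of $V_x$. Lift the given arc to an arc of $D_{m+3}$ through $V_x$. We get an $O_F$-linear matrix $B_1$ over $W(P)$ such that $B_1^*B_1\equiv p$ and $B_1(0)\equiv B_0$ modulo $p^{m+3}$.

We have $W(P)/p^{m+3}=\bigcup_r(W/p^{m+3})[[t^{1/p^r}]]$. So after renaming a root of $t$, and changing $B_1$ within its class modulo $p^{m+3}$, we may assume that $B_1$ has entries in $W[[t^p]]$ and that $B_1(0)=B_0$. Put $B=B_1(p^{-1}B_1^*B_1)^{-1/2}$. Then
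\[B^*B=p,\qquad B(0)=B_0,\qquad B\equiv B_1\bmod p^{m+1}.\]
In particular $B$ still represents the given arc of $D_m$.

Let $\varphi(t)=t^p$. By \cite[Main Theorem 1]{dJ}, $p$-divisible groups over $k[[t]]$ are anti-equivalent to Dieudonn\'e modules over $W[[t]]$ with a topologically nilpotent connection for which Frobenius and Verschiebung are horizontal. On $\Lambda\otimes W[[t]]$ take $B$ as Verschiebung and $B^*$ as Frobenius. They are horizontal for $d+\Theta\,dt$ if and only if
\[\Theta=B^*\Big(\frac1p\frac{dB}{dt}+t^{p-1}\varphi(\Theta)B\Big).\]
The right side is integral and contracts $t$-adically, so there is a unique solution. By uniqueness, the connection respects the action of $O_F$ and the pairing. Modulo $p$ it is an extension of subquotients of a Frobenius pullback, so it is topologically nilpotent.

We obtain a deformation of $A_x[p^\infty]$ with its structures. By the Serre--Tate theorem, and algebraization using the polarization, it comes from a $k[[t]]$-point of $\cA$. Its Dieudonn\'e module over $P$ is $(\Lambda\otimes W(P),B)$, which gives the required arc of $I_{m+1}$.
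\end{proof}

Now fix $x$, identify $M_x$ with $\Lambda$, and put $V=V_x$ and $G=A_x[p^\infty]$. Let $\fu$ be the space of $F$-linear $\xi\in\End(\Lambda)[1/p]$ with $\xi^*=-\xi$. It has dimension $gn^2$. Put $\fk=\fu\cap\End(\Lambda)$. For $r\ge2$ the exponential is a bijection $p^r\fk\to U(r)$, and $\exp\xi\equiv1+\xi\bmod p^{2r-1}$. In particular $\dim U_{m+1}=\dim U_m+gn^2$.

The map $\psi(\xi)=V^{-1}\xi V$ makes $\fu$ an isocrystal, which is self-dual under the trace form. Let $-d$ be the sum of its negative slopes, with multiplicities.

\begin{lemm}\label{lem:stab}
The following hold for $m$ large.
\begin{enumerate}
\item The stabilizer $J\subset U_{m+1}$ of the class of $V$ in $D_m$ has dimension $gn^2-d$.
\item Let $R$ be a perfect, strictly henselian local $k$-algebra. If $u\equiv1\bmod p^m$ is an automorphism of the polarized module $\Lambda\otimes W(R)$, then $Vu$ is conjugate to $V$ by an automorphism of this polarized module.
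\end{enumerate}
\end{lemm}

\begin{proof}
Call a lattice $\fl$ in an isocrystal \emph{adapted} if it is the sum of its parts $\fl_-,\fl_0,\fl_+$ of negative, zero and positive slopes, and $\psi\fl_-\supset\fl_-$, $\psi\fl_0=\fl_0$, $\psi\fl_+\subset\fl_+$. Such lattices exist, and
\begin{equation}\label{eq:lang}
(\psi-1)\fl=\fl+\psi\fl.
\end{equation}
This follows from geometric series on $\fl_\pm$ and Artin--Schreier equations on $\fl_0$. It remains true after tensoring with $W(R)$. So there is $c\ge0$ with $p^c\fk\subset(\psi-1)\fk$ and $p^c\End(\Lambda)\subset(\psi-1)\End(\Lambda)$, also over $W(R)$.

(1) An element $\gamma\in U$ fixes the class of $V$ exactly when $\psi(\gamma)\equiv\gamma\bmod p^m$. In that case $\gamma$ is congruent modulo $p^{m-c}$ to an element of the finitely generated $\ZZ_p$-module $\End(\Lambda)^{\psi=1}$. So the elements of $J$ coming from $U(m-c)$ form a subgroup of finite index.

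Choose an adapted lattice $\fl\supset p^{-c}\fk$ in $\fu$. For $m$ large and $\xi\in p^m\fl$, the exponentials of $\xi$ and $\psi\xi$ are linear modulo $p^{m+1}$. Therefore $J$ has the dimension of the kernel of
\[\psi-1:\ \fl/p\fk\longrightarrow(\fl+\psi\fl)/\fk.\]
This map is surjective by \eqref{eq:lang}, and $(\fl+\psi\fl)/\fl$ has length $d$. So the kernel has dimension $gn^2-d$.

(2) Suppose $u\equiv1\bmod p^r$ with $r\ge m$. Solve $(\psi-1)\xi=\log u$ with $\xi\in p^{r-c}\fk\otimes W(R)$, and put $\gamma=\exp\xi$. Then $\gamma^{-1}Vu\gamma=Vu'$, where $u'=\psi(\gamma)^{-1}u\gamma\equiv1\bmod p^{r+1}$. Iterate and pass to the limit.
\end{proof}

Fix such an $m$. The preimage under $\rho$ of the orbit of $V$ is stable under $U_{m+1}$, so it is the preimage of a locally closed subset $\cL\subset\cA^\Lambda$. For $R$ as in the lemma, an $R$-point of $\cA$ lies in $\cL$ if and only if its $p$-divisible group is isomorphic to $G_R$ with its structures. The ``if'' part is clear. For the converse, lift the point to $\rho^{-1}(V)$, and apply Lemma \ref{lem:stab}(2) and the full faithfulness of the Dieudonn\'e functor over perfect rings \cite[Theorem D]{Lau}. Thus $\cL$ is the central leaf of $x$.

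\begin{lemm}\label{lem:leaf}
The leaf $\cL$ has pure dimension $d$.
\end{lemm}

\begin{proof}
Let $R_r=k[[t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}]]$, which is complete for $\fa=(t_1,\dots,t_r)$. We first note:

$(*)$ \emph{A proper ideal of $R_r$ containing a power $\fa^j$ needs at least $r$ generators.}

Indeed, by Nakayama's lemma we may change the generators modulo $\fa^{j+1}$, and so assume that they lie in some $k[[t_1^{1/p^s},\dots,t_r^{1/p^s}]]$. This ring is a direct summand of $R_r$ as a module over itself, so Krull's theorem applies.

Next we recall the results of \cite[\S4.1]{CS}. The functor $R\mapsto\End(G_R)[1/p]$ is the universal cover of a $p$-divisible group $\mathcal H$, whose Tate module is commensurable with $R\mapsto\End(G_R)$. The isocrystal of $\mathcal H$ is, functorially, the part of slope $\le0$ of the endomorphism isocrystal of $G$; here $\mu_{p^\infty}$ has slope $-1$. The connected part consists of maps which are strictly triangular for the slope decomposition. Finally, the universal cover of a connected $p$-divisible group of dimension $r$ is $\Spf R_r$, and its Tate module is cut out by an open ideal.

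The projection onto $\fu$ is given by averaging with the separability idempotent of $F$, followed by $\xi\mapsto(\xi-\xi^*)/2$. So it is induced by an idempotent quasi-endomorphism of $\mathcal H$, whose image has dimension $d$. Hence, for $R$ with $R_{\rm red}=k$, the $R$-points of $\Spf R_d$ are the $F$-linear $\xi\in\End(G_R)[1/p]$ which satisfy $\xi^*=-\xi$ and vanish over $k$. These $\xi$ are nilpotent. The map $\xi\mapsto\gamma=\exp\xi$ identifies them with the quasi-isogenies of $G_R$ which respect $\iota$ and $\lambda$ and are the identity over $k$. If $\gamma$ is an automorphism, then $\log\gamma$ has bounded denominator. So there is $j_0$ such that $\fa^{j_0}$ maps to zero in $R$ whenever $\gamma$ is an automorphism.

View $\cL$ as a reduced subscheme of $\cA$. Let $y\in\cL(k)$, put $r=\dim_y\cL$, and identify $A_y[p^\infty]$ with $G$.

\emph{We have $r\ge d$.} The universal $\gamma$ and its inverse are integral over $k$. By finite presentation they are integral over $R_d/\mathfrak c$, for some $\mathfrak c=(t_1^{1/p^s},\dots,t_d^{1/p^s})$. Through $\gamma$, the constant group $G$ over $R_d/\fa^j$ is a deformation of the $p$-divisible group of $A_y\times R_d/\mathfrak c$. The Serre--Tate theorem, applied for all $j$, gives an $R_d$-point of $\cA$ through $y$ with constant $p$-divisible group. So we get a local homomorphism $\mathcal O_{\cL,y}\to R_d$.

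Let $\fb$ be the ideal generated by the image of the maximal ideal. Over $R_d/(\fb+\fa^{j_0+1})$ the deformation is trivial, so by rigidity of quasi-isogenies $\gamma$ is an automorphism there. Thus $\fa^{j_0}\subset\fb+\fa^{j_0+1}$, and $\fa^{j_0}\subset\fb$ by Nakayama's lemma. Now apply $(*)$ to the image of a system of parameters of $\mathcal O_{\cL,y}$.

\emph{We have $r\le d$.} It is enough to treat smooth points $y$. Then $\widehat{\mathcal O}_{\cL,y}=k[[t_1,\dots,t_r]]\subset R_r$. Over $R_r$ choose an isomorphism $\alpha$ between the universal $p$-divisible group and the constant one, which respects the structures and is the identity over $k$. Modulo $\fa$ it is an automorphism $\gamma$ of $G_{R_r/\fa}$. The corresponding point of $\Spf R_d$ is given by $d$ non-units $f_1,\dots,f_d$ of $\varprojlim_\varphi R_r/\fa=R_r$.

Let $\fb$ be the ideal generated by all the $f_i^{1/p^s}$. Then $\gamma=1$ modulo $\fa+\fb$. So $\alpha$ trivializes the deformation from $R_r/(\fa+\fb)$ to $R_r/(\fa^2+\fb)$. By the Serre--Tate theorem the point of $\cA$ over the latter ring is constant, that is, $\fa\subset\fa^2+\fb$. Hence $\fa\subset\fb$, and $\fa\subset(f_1^{1/p^s},\dots,f_d^{1/p^s})$ for some $s$. Apply $(*)$.
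\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The first assertion follows from Lemma \ref{lem:arcs}. By Lemma \ref{lem:leaf}, the preimage under $\rho$ of the orbit of $V$ has pure dimension $d+\dim U_{m+1}$. By homogeneity and Lemma \ref{lem:stab}, the fibers of $\rho$ over this orbit have pure dimension $d+\dim J=gn^2$. For an open morphism, the local dimension of the source is the sum of those of the target and of the fiber \cite[14.2.1]{EGA}. Apply this to $\rho$ over a fiber of $D_m\to D$. We get $\dim U_m+gn^2=\dim U_{m+1}$.
\end{proof}

Let $S$ be a $U$-stable locally closed set of flags in $\Lambda/p\Lambda$ whose Lagrangian belongs to $D$. (For general $F$, flags are defined in Section \ref{sec:CM}.) Let $X(S)\subset X$ be the set of points for which $M_x\simeq\Lambda$ and the isometries carry the flag of $x$ into $S$.

\begin{cor}\label{cor:transfer}
If $S$ has pure dimension $e$, then $X(S)$ is empty or of pure dimension $e$. If $S'\subset S$ is $U$-stable and locally closed, with closure $\overline{S'}$ in $S$, then the closure of $X(S')$ in $X(S)$ is $X(\overline{S'})$.
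\end{cor}

\begin{proof}
The variety $I_{m+1}\times_DS$ is a $U_{m+1}$-torsor over $X(S)$, and its projection to $S$ is open. Preimages under open maps commute with closures. At a given point and for $m$ large, the fibers of both projections have dimension $\dim U_{m+1}$.
\end{proof}

\subsection{Dimensions and closures of the strata}\label{ss:strata}

Until the end of Section 2, $F$ is imaginary quadratic and $p=2$. Write $F=\QQ(\sqrt{-\Delta})$ with $\Delta$ squarefree. There are two cases:
\[\text{(RP)}\quad\Delta\text{ even},\ \pi=\sqrt{-\Delta};\qquad\qquad\text{(RU)}\quad\Delta\equiv1\bmod4,\ \pi=1+\sqrt{-\Delta}.\]
In both, $\pi-\bar\pi=2\sqrt{-\Delta}$ and $\Tr(O)=2W$. So $M_x$ has type $0$ at odd points and type $1$ at even points. By Lemma \ref{lem:class}, a flag lies above $D$ exactly when $\nu'=\nu$. Lemma \ref{lem:count} and Corollary \ref{cor:transfer} therefore give the dimensions in Theorem \ref{thm:A}(2) and (3). At an even point $a-\ell$ is the rank of an alternating form, so it is even.

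We need a few points. Let $E/k$ be an elliptic curve with an action of $O_F$. A positive definite symmetric integral matrix of odd determinant defines a polarization on $E^n$, and $h=0$. The identity matrix gives an odd lattice. For even $n$, a sum of blocks $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ gives an even one.

In case (RU), let $E_0$ be an ordinary elliptic curve. Polarize $E_0\otimes O_F$ by the form $\frac12\Tr(x\bar y)$ on $O_F$, which has odd determinant $\Delta$. The slope decomposition shows that its Dieudonn\'e lattice is a hyperbolic plane, and $h=1$. So for even $n$ the product $(E_0\otimes O_F)\times E^{n-2}$ has an even polarization, with $h=1$.

In all these examples we can take for $\omega_1$ any totally isotropic subspace of $\cE[\pi]$ of dimension $a$ containing $\pi\omega$. Such subspaces exist because $1\le a\le n/2$.

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
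By Proposition \ref{prop:chart}, the relations \eqref{eq:closure} hold in $\cN_k$. By Lemma \ref{lem:class}, the odd pairings form one open orbit in $\cP_k$. By homogeneity, the relations hold in the variety of flags of an odd lattice, and hence in its open subset $\nu'=0$. Corollary \ref{cor:transfer} transfers them to $X^\odd$. Since $X^\odd_{0,a}$ is non-empty, so are all the $X^\odd_{h,\ell}$.
\end{proof}

Now let $\Lambda$ be even. The space $\cE=\Lambda/2\Lambda$ carries the quadratic form $q(x)=\frac12H(x,x)\bmod2$. Its polar form is $\langle\sqrt{-\Delta}\,x,y\rangle$, and $q$ vanishes on $\cE[\pi]$. A flag has $\nu'=1$ exactly when $q(\cF)=0$.

In case (RU), $q$ is non-degenerate, and we let $\cR$ be the radical of $\cF_1$. In case (RP), $\bar q(\pi x)=q(x)$ is a quadratic form on $\cE[\pi]$ with polar form $\{\,,\}$. We then let $\cR$ be the \emph{singular radical} of $\cF_1$, the subspace of the radical on which $\bar q$ vanishes. Put $r=\dim\cR$. In case (RU) we have $r=\ell$. In case (RP), $\ell$ is the element of $\{r,r+1\}$ with the parity of $a$. Let $X^\ev[h,r]$ be the locus with given $h$ and $r$.

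\begin{prop}\label{prop:even}
Let $n$ be even and $0\le h\le r\le a$.
\begin{enumerate}
\item In case (RP), $X^\ev[h,r]$ is non-empty of pure dimension $ab-\binom{r-h+1}2$. Its closure is the union of the $X^\ev[h',r']$ with $h'\le h\le r\le r'$.
\item In case (RU), assume $r\equiv a\bmod2$. Then $X^\ev[h,r]$ is non-empty. Its closure is the union of the $X^\ev[h',r']$ with $h'\le h\le r\le r'$ and $h'\equiv h\bmod2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{cor:transfer} we may compute closures among the flags with $q(\cF)=0$. Under specialization $h$ can only drop and $r$ can only grow. In case (RU), $\cF$ and $\cE[\pi]$ are maximal totally singular subspaces, and their intersection has codimension $h$ in each. So the parity of $h$ is locally constant. This gives one inclusion. Conversely, we deform a flag with invariants $(h',r')$ in two steps.

First keep $\cF$ fixed. Then $\cF_1/\pi\cF$ is an arbitrary subspace of dimension $a-h'$ of $\cF[\pi]/\pi\cF$. The latter space has a non-degenerate quadratic form in case (RP), and a non-degenerate alternating form in case (RU). Such forms make up an open orbit of the linear group. So the map sending $a-h'$ independent vectors to the induced form on $k^{a-h'}$ is open. Among all forms on $k^{a-h'}$, we can lower the dimension of the singular radical to any value in case (RP), and that of the radical to any value of the same parity in case (RU). So our flag lies in the closure of the stratum $(h',r)$.

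Next keep $\cF_1$ fixed, with $\dim\cR=r$. The space $\cQ=\pi^{-1}\cR$ satisfies $\cF_1\subset\cQ^\perp\subset\cE[\pi]\subset\cQ$, and $\dim\cQ/\cQ^\perp=2r$. Every admissible $\cF$ lies in $\cQ$. In case (RP), all Lagrangians of $\cQ/\cQ^\perp$ occur. In case (RU), all its maximal totally singular subspaces occur: their preimages are $O_F$-stable, hence Lagrangian. In both cases $h$ is the codimension of the intersection with $\cE[\pi]/\cQ^\perp$. In the Lagrangian Grassmannian it can be raised to any value $\le r$. In the orthogonal Grassmannian it can be raised to any value $\le r$ of the same parity. This proves the closure relations.

The examples above give points with $(h,r)=(0,a)$, taking $\omega_1$ totally singular in case (RP). In case (RU) they also give $(h,r)=(1,a)$. Non-emptiness follows.

For the dimension in case (RP), repeat the proof of Lemma \ref{lem:count} with $\nu=\nu'=1$. The third condition now says that the quadratic form
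\[\sum_{h<i\le a}\tfrac12H_{ii}z_i^2+\sum_{h<i<j\le a}H_{ij}z_iz_j\ \bmod\pi,\]
which is arbitrary, has a singular radical of dimension $r-h$. This condition has pure codimension $\binom{r-h+1}2$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}(3).

\subsection{Local rings}\label{ss:local}

Consider complete noetherian local $O$-algebras with residue field $k$. We say that such an algebra has \emph{virtual dimension} $e$ if it can be written $B/(f_1,\dots,f_c)$, where $B$ is flat and Cohen--Macaulay and $\dim B\otimes_Ok=e+c$. If its special fiber has dimension at most $e$, then the $f_i$ and a uniformizer of $O$ are part of a system of parameters of $B$. They then form a regular sequence, so the algebra is flat and Cohen--Macaulay of relative dimension $e$.

Let $\widetilde Y\to Y$ be the scheme of bases of $H^1_{dR}$ over $O_F\otimes\mathcal O_Y$. It is smooth and surjective, of relative dimension $2n^2$. The pairing and the flag define a morphism $\widetilde Y\to\cN$.

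\begin{lemm}\label{lem:equations}
Let $y\in\widetilde Y(k)$, and let $B$ be the completed local ring of $\cN$ at the image of $y$. For some $c\ge0$,
\[\widehat{\mathcal O}_{\widetilde Y,y}\simeq B[[x_1,\dots,x_{n^2+c}]]/(f_1,\dots,f_c).\]
\end{lemm}

\begin{proof}
Let $\mathfrak p$ be the tangent space of $\cP_k$, of dimension $n^2$. Consider the map
\[\partial:\End_{O_F\otimes k}(\cE_y)\longrightarrow\mathfrak p,\qquad\xi\longmapsto\langle\xi\,\cdot,\cdot\rangle+\langle\cdot,\xi\,\cdot\rangle.\]
Put $c=\dim\coker\partial$, so that $\dim\ker\partial=n^2+c$.

Let $R'\to R$ be a surjection of Artinian local $B$-algebras whose kernel $J$ is killed by the maximal ideal. Take a deformation of $y$ to $R$ over $B$. Give $J$ the trivial divided powers, which are nilpotent for every $p$. The value $\cE'$ of the crystal at $R'$ is a polarized module. The $B$-algebra structure prescribes a pairing and a flag on $(O_F\otimes R')^n$. By Grothendieck--Messing theory, the lifts of our deformation correspond to the lifts of the basis to $\cE'$ in which the pairing is the prescribed one.

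For an arbitrary lift of the basis, the two pairings differ by an element of $\mathfrak p\otimes J$. Its class in $\coker\partial\otimes J$ is functorial, and vanishes exactly when the deformation lifts. The relative tangent space is $\ker\partial$.

So we can write $\widehat{\mathcal O}_{\widetilde Y,y}=B[[x]]/I$ with $n^2+c$ variables and $I\subset(\fm_B)+(x)^2$. Let $\fm$ be the maximal ideal of $B[[x]]$. For large $j$, the kernel of $B[[x]]/(\fm I+\fm^j)\to B[[x]]/(I+\fm^j)$ is $I/\fm I$. The obstruction to lifting the tautological point has $c$ coordinates in $I/\fm I$. Modulo these there is a lift, say $x\mapsto x+\epsilon$ with $\epsilon_i\in I/\fm I$. For $f\in I$ we then get $0=f(x+\epsilon)=f(x)$. So these $c$ coordinates generate $I/\fm I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By Proposition \ref{prop:chart} and Lemma \ref{lem:equations}, the completed local rings of $\widetilde Y$ at $k$-points have virtual dimension $2n^2+ab$. By Section \ref{ss:strata} we have $\dim X\le ab$, so $\dim\widetilde Y_k\le2n^2+ab$. Hence these rings are flat and Cohen--Macaulay of that relative dimension. The assertion descends to $Y$.
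\end{proof}

\begin{cor}
A triple $(A,\lambda,\iota)$ over $\overline{\mathbb F}_2$, with $\dim A=a+b$ and $\deg\lambda$ odd, lifts to characteristic zero with signature $(a,b)$ if and only if $\dim\pi\omega_A\le a$.
\end{cor}

\begin{proof}
The inequality means that $\omega_A$ can be completed to a flag. If it can, flatness gives a lift. Conversely, the flag on the generic fiber of a lift specializes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(4)]
Let $x\in X_{h,\ell}(k)$. By Grothendieck--Messing theory, the tangent vectors at $x$ are the lifts of the flag to $\cE_x\otimes k[\epsilon]$. We use the chart of Proposition \ref{prop:chart} and let the basis $f_i$ vary freely, which adds $a^2$ to the dimension. A tangent vector then consists of vectors $\dot f_i\in\cE[\pi]$ and a symmetric matrix $\dot Z$, with
\[\dot ZT+Z\dot T=0,\qquad\dot T_{ij}=\{\dot f_i,f_j\}+\{f_i,\dot f_j\}.\]
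Since $p=2$, the matrix $\dot T$ runs through all alternating matrices.

Adapt the basis $f_i$ to $\pi\omega$ and to the radical of $\omega_1$, and use blocks of sizes $h,\ell-h,a-\ell$. Then $Z_{11}$ and $T_{33}$ are invertible, and the other blocks of $Z$ and $T$ vanish. The equations become
\[\dot T_{11}=0,\quad\dot T_{12}=0,\quad\dot Z_{13}T_{33}+Z_{11}\dot T_{13}=0,\quad\dot Z_{23}=0,\quad\dot Z_{33}=0.\]
These are $\binom{a+1}2-h-\binom{\ell-h+1}2$ independent conditions on $an+\binom{a+1}2$ parameters. Subtracting $a^2$ gives the stated dimension. As $X$ has pure dimension $ab$, its smooth locus is $X_{0,0}$.

Next we show that $x$ lifts to $O/\pi_1^2=k[\epsilon]$. In this ring $\delta=0$. Any lift of the $f_i$ gives a matrix $T+\epsilon T'$. The diagonal of $T'$ vanishes, because $T_{ii}=\langle\pi u_i,u_i\rangle$ and the form $\langle\pi u,v\rangle$ is symmetric. Changing the lift adds an arbitrary alternating matrix, so we can arrange $T'=0$. The constant matrix $Z$ then gives a lift of $x$. Hence $\pi_1$ is not in the square of the maximal ideal of $\mathcal O_{Y,x}$, and $Y$ is regular at $x$ only if $X$ is.

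Regular loci are open, so neither $X$ nor $Y$ is regular at any point of $X\smallsetminus X_{0,0}$. By the closure relations, every point of $X$ lies in the closure of a stratum of dimension $ab$ with the same $\ell$. So $X\smallsetminus X_{0,0}$ is a union of irreducible components of $X$. At their generic points, the local rings of $X$ and $Y$ have dimensions $0$ and $1$ and are not regular. Thus $X$ is not reduced and $Y$ is not normal anywhere on these components.
\end{proof}

\begin{rema}\label{rem:ST}
For $a=b=1$, Serre--Tate coordinates give an independent check at an ordinary point, which lies in $X^\ev_{1,1}$. The deformations are the homomorphisms $f:O_F\otimes\ZZ_2\to\widehat{\mathbb G}_m$ with $f(\bar z)=f(z)$. So the deformation space is
\[\Hom\big((O_F\otimes\ZZ_2)/2\sqrt{-\Delta}\,\ZZ_2,\ \widehat{\mathbb G}_m\big)=\widehat{\mathbb G}_m\times\mu_2.\]
It is flat of relative dimension $1$ and is not normal. The tangent space of its special fiber has dimension $2=ab+h$, as computed in \cite[\S6.3]{BH}, but the extra direction is nilpotent.
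\end{rema}

\section{The case of an arbitrary CM field}\label{sec:CM}

Let $F$ be a CM field, $g=[F_0:\QQ]$, and $p$ any prime. Let $O$ be the ring of integers of a finite extension of $W[1/p]$ containing all conjugates of $F$. For each embedding $\sigma$ of $F_0$ in $O[1/p]$, order its two extensions to $F$, and fix $a_\sigma,b_\sigma\ge0$ with $a_\sigma+b_\sigma=n$.

Write $O_{F_0}\otimes W=\prod_\tau O_\tau$ as a product of discrete valuation rings. Fix $\tau$, and let $\varpi$ be a uniformizer of $O_\tau$. Let $\pi$ generate the $O_\tau$-algebra $O_F\otimes_{O_{F_0}}O_\tau$; we take a uniformizer if this algebra is ramified. Order the embeddings $\sigma_1,\dots,\sigma_e$ which factor through $O_\tau$, and put $q_i=\varpi-\sigma_i(\varpi)$.

We recall from \cite[\S5]{BH} and \cite{BH2} the description of a flag in a polarized module $\cE=\bigoplus\cE_\tau$ over $R$. For each $\tau$ one builds a filtration $0=\omega^{[0]}\subset\dots\subset\omega^{[e]}$ of $\cE_\tau$ step by step. Given $\omega^{[i-1]}$, and with $\sigma=\sigma_i$, the module
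\[\cE_\sigma=q_i^{-1}\omega^{[i-1]}/\omega^{[i-1]}\]
is locally free of rank $n$ over $O_F\otimes_{O_{F_0},\sigma}R$. It carries the perfect pairing $\langle q_{i+1}\cdots q_ex,y\rangle_\sigma=\langle x,y\rangle$. This pairing is alternating, because $\langle x,cx\rangle=0$ for $c\in O_{F_0}\otimes R$. The next step is a flag $\cF_{\sigma,1}\subset\cF_\sigma=\omega^{[i]}/\omega^{[i-1]}$ in $\cE_\sigma$ as in Definition \ref{def:flag}, with $a=a_\sigma$. Here $\pi_1,\pi_2$ are the images of $\pi$ under the two extensions of $\sigma$. The last term $\omega^{[e]}$ is Lagrangian in $\cE_\tau$.

The model $Y$ classifies the tuples $(A,\lambda,\iota,\eta)$ of dimension $ng$, together with a flag in $H^1_{dR}(A)$ which ends with the Hodge filtration. The argument of Section \ref{ss:moduli}, applied to $\lambda\circ\iota(c)$ for $c\in O_{F_0}$, shows that $H^1_{dR}(A)$ and the values of the crystal are polarized modules.

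Let $x\in X(k)$ have Dieudonn\'e module $M=\bigoplus M_\tau$, and suppose that $F/F_0$ is ramified at $\tau$. After the choice of a generator of the different of $O_\tau$, the module $M_\tau$ is a hermitian lattice. Let $M_{\tau,i}$ be $\varpi^{i-e}$ times the preimage of $\omega^{[i]}$. With the form $\varpi^{-i}H$ it is again a hermitian lattice, and
\[M_{\tau,0}=M_\tau,\qquad M_{\tau,e}=(VM)_\tau,\qquad\cE_{\sigma_i}\simeq M_{\tau,i-1}/\varpi M_{\tau,i-1}.\]
The last isomorphism respects the pairings up to a unit, and $M_{\tau,i}$ is the preimage of $\cF_{\sigma_i}$.

\begin{defin}
For $\sigma=\sigma_i$, let $h_\sigma,\ell_\sigma$ be the invariants of the flag in $\cE_\sigma$. Let $\nu_\sigma,\nu'_\sigma$ be the types of $M_{\tau,i-1}$ and $M_{\tau,i}$. If $F/F_0$ is unramified at $\tau$, all four invariants are $0$ by convention.
\end{defin}

Since $V$ is a similitude which permutes the factors, the lattices $(VM)_\tau$ have the same types as the $M_\tau$, up to order. Hence
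\begin{equation}\label{eq:cycle}
\sum_\sigma(\nu_\sigma-\nu'_\sigma)=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(2) Take a non-empty stratum. Its points all have Dieudonn\'e module isometric to one polarized module $\Lambda$. This follows from Lemma \ref{lem:class} at the ramified $\tau$, and at the unramified $\tau$ there is only one isometry class. Let $S$ be the variety of flags in $\Lambda/p\Lambda$ with the given invariants. It lies above $D$, again by Lemma \ref{lem:class}, and the stratum is $X(S)$.

The variety $S$ is a tower with one step for each $\sigma$. At each step the lattice $M_{\tau,i-1}$ has constant type. So it is \'etale locally constant modulo any power of $p$, by the torsor construction of Section \ref{ss:def}. The step is therefore an \'etale locally trivial fibration. Its fiber is the variety of Lemma \ref{lem:count}, or a Grassmannian of dimension $a_\sigma b_\sigma$ in the unramified case. Thus $S$ has pure dimension
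\[\sum_\sigma\Big(a_\sigma b_\sigma-\kappa(h_\sigma,\ell_\sigma,\nu_\sigma,\nu'_\sigma)+\tfrac n2(\nu_\sigma-\nu'_\sigma)\Big).\]
We conclude by \eqref{eq:cycle} and Corollary \ref{cor:transfer}.

(3) All types vanish exactly when none of the pairings $\{\,,\}$ on the $\cE_\sigma[\pi]$, for ramified $\sigma$, is alternating. This condition is open, and it always holds if $n$ or $p$ is odd. The corresponding variety of flags is again a tower. Each ramified step is open in an \'etale locally trivial fibration whose fiber is the variety of flags of a lattice of type $0$, and the trivializations respect $h$ and $\ell$. The relations \eqref{eq:closure} hold in this fiber, by Proposition \ref{prop:chart} and homogeneity, as in Section \ref{ss:strata}. By induction the product relations hold in the tower. Corollary \ref{cor:transfer} transfers them to $X$.

(1) Let $\cP$ be the scheme of pairings that make $(O_F\otimes R)^n$ a polarized module. It is smooth of relative dimension $gn^2$: the coordinates of Section \ref{ss:moduli} now take values in $O_{F_0}\otimes R$. Let $\cN\to\cP$ be the scheme of flags. Let $\cN_\sigma\to\cP_\sigma$ be the schemes of Section \ref{ss:moduli} for the quadratic algebra $O_F\otimes_{O_{F_0},\sigma}O$ and the signature $(a_\sigma,b_\sigma)$. Then $\cN_\sigma$ is flat and Cohen--Macaulay of relative dimension $n^2+a_\sigma b_\sigma$. In the ramified case this is Proposition \ref{prop:chart}, whose proof uses neither $F_0=\QQ$ nor $a\le b$. In the unramified case $\cN_\sigma=\cP_\sigma\times\Gr$.

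The scheme $\cN$ is obtained from $\cP$ in $g$ steps. After a local choice of basis of $\cE_\sigma$, a step replaces a scheme $\cN'$ by $\cN'\times_{\cP_\sigma}\cN_\sigma$. This is cut out in $\cN'\times_O\cN_\sigma$ by $n^2$ equations. A completed tensor product of flat Cohen--Macaulay $O$-algebras is flat and Cohen--Macaulay, so the step adds $a_\sigma b_\sigma$ to the virtual dimension. Hence the completed local rings of $\cN$ have virtual dimension $gn^2+\sum a_\sigma b_\sigma$.

Lemma \ref{lem:equations} and its proof hold with $gn^2$ in place of $n^2$. So the completed local rings of the scheme of bases $\widetilde Y$ have virtual dimension $2gn^2+\sum a_\sigma b_\sigma$. The map $\widetilde Y\to Y$ is smooth and surjective of relative dimension $2gn^2$. By (2) and the inequality $\kappa\ge0$, we have $\dim X\le\sum a_\sigma b_\sigma$. By the criterion at the start of Section \ref{ss:local}, $\widetilde Y$ is flat and Cohen--Macaulay, and so is $Y$, with the stated relative dimension.
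\end{proof}

\end{document}
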